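# The diagonal of a conic bundle and its Prym motive

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Nagel and Saito on the relative and absolute Chow–Künneth decompositions of a conic bundle over a surface. The decomposition of the diagonal is read off from the divisor of the polar form of the conic. A dimension count on one fiber over each component of the discriminant then shows that its terms are orthogonal projectors, and identifies their images.

## Introduction

Let $k$ be a perfect field of characteristic $\ne2$, and $\ell$ a prime invertible in $k$. Consider a conic bundle $f:X\to S$, where $X$ and $S$ are connected smooth projective $k$-varieties of dimensions 3 and 2. Denote by $C_1,\dots,C_n$ the irreducible components of the discriminant curve $C$, and by $C'_j$ their normalizations. The lines in the fibers over $C_j$ are parametrized by a curve whose normalization is a double covering $\rho_j:D_j\to C'_j$, with involution $\sigma_j$. This covering is allowed to split, over $k$ or only over $\bar k$. Its Prym motive is
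$$\mathrm{Prym}(D_j/C'_j)=(D_j,\tilde\pi_j),\qquad \tilde\pi_j=(\mathrm{id}-\sigma_j)/2 .$$
It is a Chow motive over $S$. Viewed over $k$, it is a sum of three motives $\mathrm{Prym}^i(D_j/C'_j)$, $i=0,1,2$, and the outer two vanish unless the covering splits over $\bar k$, see (1.4). Let $h^i(S)$ be Murre's Chow–Künneth components of $S$. Our purpose is to give a simpler proof of the following two theorems of Nagel and Saito [15].

**Theorem 1.** *The threefold $X$ has a self-dual Chow–Künneth decomposition whose components satisfy*
$$h^i(X)\cong h^i(S)\oplus h^{i-2}(S)(-1)\oplus\bigoplus_j\mathrm{Prym}^{i-2}(D_j/C'_j)(-1).$$
*If $H^1(S_{\bar k},\mathbf Q_\ell)=0$, then $h^3(X)\cong\bigoplus_j\mathrm{Prym}^1(D_j/C'_j)(-1)$.*

This comes from a relative statement, which we give with explicit projectors. Let $pr_1,pr_2$ be the projections of $X\times_SX$. Let $Z_j^+$ (resp. $Z_j^-$) be the closure in $X\times_SX$ of the set of pairs of points lying on the same line (resp. on different lines) of a fiber over $C_j\setminus\mathrm{Sing}\,C$, with its reduced structure. Put
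$$\xi=\tfrac18f^*[C]-\tfrac12K_{X/S}\in \mathrm{CH}^1(X)_{\mathbf Q},$$
$$\pi_{f,-1}=pr_1^*\xi,\qquad \pi_{f,1}=pr_2^*\xi,\qquad \pi_{f,0,j}=\tfrac14\big([Z_j^-]-[Z_j^+]\big),\qquad \pi_{f,0}=\sum_j\pi_{f,0,j}.$$
No choice is involved in these definitions.

**Theorem 2.** *The cycles $\pi_{f,-1},\pi_{f,0},\pi_{f,1}$ form a canonical self-dual relative Chow–Künneth decomposition of $f$ in the weak sense. Replacing $\pi_{f,0}$ by the $\pi_{f,0,j}$ gives one in the strong sense. As Chow motives over $S$,*
$$(X,\pi_{f,-1})\cong(S,\Delta_S),\quad (X,\pi_{f,0,j})\cong \mathrm{Prym}(D_j/C'_j)(-1),\quad (X,\pi_{f,1})\cong(S,\Delta_S)(-1).$$

As in [15], one recovers with rational coefficients the results of Beauville [3] and Beltrametti [5] on algebraically trivial cycles. Let $\mathcal P_X$ be the generalized Prym variety of the discriminant covering. It is isogenous to the product of the Prym varieties of the $D_j/C'_j$, see [3], 0.3.

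**Corollary 1.** *Canonically,* $\mathrm{CH}^2_{\rm alg}(X)_{\mathbf Q}\cong \mathrm{CH}^2_{\rm alg}(S)_{\mathbf Q}\oplus \mathrm{CH}^1_{\rm alg}(S)_{\mathbf Q}\oplus\mathcal P_X(k)_{\mathbf Q}$.

The proof in [15] starts from the projectors, the middle one being due to Nagel. Idempotence and orthogonality are checked by $\ell$-adic intersection calculations on transversal slices. The difference between the diagonal and the sum of the projectors is then shown to be nilpotent, by an analysis of the divisor classes on $X\times_SX$. Bouali [6] extends this method to certain complex quadric bundles. Relative decompositions have also been obtained from mixed Hodge modules over $\mathbf C$ by Müller-Stach and Saito [13], and from motivic intermediate extensions in characteristic 0 by Cavicchi, Déglise and Nagel [7]. Absolute decompositions were constructed by del Angel and Müller-Stach [1] and by Vial [17], without the identification of the Prym motive.

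We start instead from the diagonal. Two points of a conic are orthogonal for its polar form exactly when they coincide or span a line contained in the conic. So the polar form is an explicit rational equivalence, and it gives $\Delta_X=\sum_i\pi_{f,i}$ at once. This makes the motive of $X$ a direct factor of the expected motive, and counting the components of the fibers shows that it is the whole. No intersection number is calculated, no orthogonalization is needed, and the decomposition theorem for $f$ is a consequence of the argument.

Both steps have antecedents. Off the diagonal and the singular points of the fibers, our divisor relation becomes the genus zero relation $\psi_1+\psi_2=D_{1|2}$ of Lee and Pandharipande ([12], Th. 1; see also [2], Lemma 2.2). A triangular matrix of correspondences is used in [17], §1, to split off the factors coming from the base.

Section 1 fixes the notation and states the standard facts that we use. Section 2 contains the proofs, which use no result of [15].

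## 1. Preliminaries

**1.1. Conic bundles.** The morphism $f$ is flat, and $X$ is the zero scheme of a nowhere vanishing quadratic form $q:E\to L$ in the bundle $\mathbf P(E)$ of lines of $E$. Here $E$ and $L$ are vector bundles of ranks 3 and 1 on $S$, see [3], Ch. I. The divisor of $\det q$ is the reduced curve $C$. Étale locally on $S\setminus\mathrm{Sing}\,C$ we can write
$$q=x_0x_1-tx_2^2,\quad\text{with $t$ a local equation of $C$.}\tag{1.1.1}$$

To check the last two assertions, diagonalize $q=\sum a_ix_i^2$ near a point $s$, with $a_0$ a unit. If a second coefficient is a unit, extracting a square root gives (1.1.1), and the smoothness of $X$ at $(0:0:1)$ says that $dt\neq0$ along $t=0$. Otherwise $a_1$ and $a_2$ vanish at $s$. They have no common factor $t$, since $q=a_0x_0^2+tq'$ would make $X$ singular along $x_0=t=q'=0$. So such points $s$ are isolated, and are singular on $C$.

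Put $H=c_1(\mathcal O_X(1))$ and $\lambda=c_1(L)$. Adjunction and the definition of $\det q$ give
$$K_{X/S}=-H+f^*(\lambda-c_1(E)),\qquad [C]=3\lambda-2c_1(E).$$
Eliminating $c_1(E)$, we get
$$\xi=\tfrac12H+\tfrac18f^*(2\lambda-[C]).\tag{1.1.2}$$

Let $W_j\subset D_j\times_SX$ be the pull-back of the universal line. It is a $\mathbf P^1$-bundle over $D_j$. By (1.1.1), over $C_j^o:=C_j\setminus\mathrm{Sing}\,C$ the covering $\rho_j$ is étale, and $W_j\to f^{-1}(C_j)$ is an isomorphism away from the nodes of the fibers.

**1.2. Relative Chow motives.** We use the formalism of Corti and Hanamura [8], §2. For smooth equidimensional $k$-varieties $U,V$ which are projective over $S$, set
$$\mathrm{Cor}^i_S(U,V)=\mathrm{CH}_{\dim V-i}(U\times_SV)_{\mathbf Q}.$$
The composite $\beta\circ\alpha$ is the push-forward of $\delta^!(\alpha\times\beta)$, where $\delta$ is the diagonal embedding of the middle variety. Transposition reverses composition. A Chow motive over $S$ is a triple $(V,p,m)=(V,p)(m)$ with $p\in\mathrm{Cor}^0_S(V,V)$ idempotent, and
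$$\mathrm{Hom}\big((U,p,m),(V,p',m')\big)=p'\circ\mathrm{Cor}_S^{m'-m}(U,V)\circ p .$$
We write $h_S(V)=(V,\Delta_V,0)$. Pushing cycles forward to $U\times_kV$ defines an additive functor to Chow motives over $k$, compatible with transposition.

Let $A\subset U\times_SV$ and $B\subset V\times_SV'$ be equidimensional closed subvarieties. Then
$$[B]\circ[A]\ \text{ is the push-forward of }\ [A\times_VB]\ \text{ if $B$ is flat over $V$.}\tag{1.2.1}$$
Indeed, $\delta^![A\times V]$ is the class of the graph of $A\to V$, and $\delta^!$ commutes with the flat pull-back by $A\times B\to A\times V$, see [10], Th. 6.2.

**1.3. Relative Chow–Künneth decompositions.** All sheaves are taken after base change to $\bar k$. Relative correspondences act on direct images, compatibly with composition ([8], §2). Under this action the motive $h_S(V)(m)$ of $g:V\to S$ corresponds to $\mathbf Rg_*\mathbf Q_\ell(m)[2m]$.

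A relative Chow–Künneth decomposition of $f$ *in the weak sense* is a family of orthogonal idempotents $\pi_{f,i}\in\mathrm{Cor}^0_S(X,X)$ with sum $\Delta_X$, such that $\pi_{f,i}$ acts as $\delta_{im}$ on the perverse cohomology sheaf ${}^pR^mf_*(\mathbf Q_\ell[3])$ of [4]. A decomposition *in the strong sense* further splits each $\pi_{f,i}$ into orthogonal idempotents indexed by the irreducible closed subvarieties $T\subset S$. The one indexed by $T$ must project onto the intersection complexes whose supports are components of $T_{\bar k}$. A decomposition is *self-dual* if transposition replaces $i$ by $-i$ and preserves $T$.

**1.4. Surfaces and Prym motives.** A Chow–Künneth decomposition of a smooth projective variety $V$ of dimension $d$ is a family of orthogonal idempotents $\pi_{V,i}$ with sum $\Delta_V$, such that $h^i(V)=(V,\pi_{V,i})$ has cohomology only in degree $i$. It is self-dual if ${}^t\pi_{V,i}=\pi_{V,2d-i}$.

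By Murre's theorem ([14]; see also [16], §4, and [11], §7.2), the surface $S$ has a self-dual Chow–Künneth decomposition in which $h^1(S)$ and $h^3(S)$ are the Picard and Albanese motives. These two vanish when the Picard variety does, that is, when $H^1(S_{\bar k},\mathbf Q_\ell)=0$.

Choose a zero-cycle with rational coefficients on $C'_j$, of degree 1 on each geometric component. Let $z$ be the multiple of its pull-back to $D_j$ which has degree 1 on each component $T$ of $(D_j)_{\bar k}$. The usual Chow–Künneth projectors of the curve $D_j$ are
$$p_0=\sum_T z|_T\times [T],\qquad p_2={}^tp_0,\qquad p_1=\mathrm{id}-p_0-p_2 .$$
They are Galois invariant cycles, hence defined over $k$. They commute with $\sigma_j$ because $\sigma_j$ fixes $z$. So the $\tilde\pi_{j,i}:=\tilde\pi_j\circ p_i$ are orthogonal idempotents with sum $\tilde\pi_j$, and ${}^t\tilde\pi_{j,i}=\tilde\pi_{j,2-i}$. The motive
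$$\mathrm{Prym}^i(D_j/C'_j):=(D_j,\tilde\pi_{j,i})$$
has cohomology only in degree $i$. We have $\tilde\pi_{j,0}=\frac12\sum_Tz|_T\times([T]-[\sigma_jT])$, which vanishes if the covering does not split over $\bar k$. In both cases these are the motives defined in [15]. Projectors with an index out of range are understood to be zero.

## 2. Proof of main theorems

**2.1. Proposition.** *In $\mathrm{CH}_3(X\times_SX)_{\mathbf Q}$ we have*
$$\Delta_X=pr_1^*\xi+\tfrac14\sum_j\big([Z_j^-]-[Z_j^+]\big)+pr_2^*\xi .\tag{2.1.1}$$

*Proof.* Put $Y=X\times_SX$ and $Z^\pm=\sum_j[Z_j^\pm]$. The projection $pr:Y\to S$ is flat with integral generic fiber, so $Y$ is an integral fourfold. The polar form
$$b(x,y)=q(x+y)-q(x)-q(y)$$
is a section of $pr_1^*\mathcal O(1)\otimes pr_2^*\mathcal O(1)\otimes pr^*L$ on $Y$. We claim the equalities of cycles
$$\mathrm{div}(b)=2\Delta_X+Z^+,\qquad pr^*[C]=Z^++Z^-.\tag{2.1.2}$$
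The fibers over $\mathrm{Sing}\,C$ have codimension 2 in $Y$, and may be discarded. The second equality is then clear, since the remaining fibers are geometrically reduced.

On $Y$ we have $q(\mu x+\nu y)=\mu\nu\, b(x,y)$. Thus $b$ vanishes exactly where $x=y$ or the line through $x$ and $y$ lies in the fiber. This is the support of $\Delta_X+Z^+$. The multiplicities can be computed étale locally on $S$, so assume (1.1.1). The open set $x_0y_0\ne0$ of $Y$ is an affine plane over the base, with
$$x=(1:tu^2:u),\qquad y=(1:tv^2:v).$$
On it
$$b=x_0y_1+x_1y_0-2tx_2y_2=t\,(u-v)^2 .$$
Here $u-v$ and $t$ are reduced equations of $\Delta_X$ and $Z^+$. This chart and the one obtained by exchanging the indices 0 and 1 contain all the generic points of $\Delta_X$ and $Z^+$. So (2.1.2) holds.

Subtracting the second equality of (2.1.2) from twice the first gives
$$4\Delta_X+Z^+-Z^-=2\,pr_1^*H+2\,pr_2^*H+pr^*(2\lambda-[C])\quad\text{in }\mathrm{CH}_3(Y).$$
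By (1.1.2) the right-hand side is $4(pr_1^*\xi+pr_2^*\xi)$. ∎

**2.2. Lemma.** *Consider the motives over $S$*
$$M_0=h_S(S),\qquad M_j=\mathrm{Prym}(D_j/C'_j)(-1)\ \ (1\le j\le n),\qquad M_{n+1}=h_S(S)(-1).$$
*Then $\mathrm{Hom}(M_a,M_c)=0$ for $a<c$, and $\mathrm{End}(M_a)=\mathbf Q\cdot\mathrm{id}$ for all $a$.*

*Proof.* Let $1\le j,j'\le n$. The groups $\mathrm{Hom}(M_0,M_j)$ and $\mathrm{Hom}(M_j,M_{n+1})$ lie in $\mathrm{CH}_2(D_j)_{\mathbf Q}=0$, and $\mathrm{Hom}(M_0,M_{n+1})=\mathrm{CH}_3(S)_{\mathbf Q}=0$. For $j\neq j'$ the scheme $D_j\times_SD_{j'}$ is finite, so $\mathrm{Hom}(M_j,M_{j'})\subset\mathrm{CH}_1(D_j\times_SD_{j'})_{\mathbf Q}=0$.

Next, $\mathrm{End}(M_0)=\mathrm{End}(M_{n+1})=\mathrm{CH}_2(S)_{\mathbf Q}=\mathbf Q$. The ring $R=\mathrm{CH}_1(D_j\times_SD_j)_{\mathbf Q}$ has as a basis the components of the graphs of $\mathrm{id}$ and $\sigma_j$. If $D_j$ is irreducible, then $R=\mathbf Q\oplus\mathbf Q\sigma_j$. Otherwise $D_j$ consists of two copies of $C'_j$, the ring $R$ is that of $2\times2$ matrices, and $\tilde\pi_j$ has rank one. In both cases $\tilde\pi_jR\,\tilde\pi_j=\mathbf Q\tilde\pi_j$. ∎

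**2.3. Proof of Theorem 2.** Regard $[X]$, $\xi$ and $[W_j]$ as correspondences
$$\alpha=[X]\in\mathrm{Cor}^0_S(S,X),\qquad \xi\in\mathrm{Cor}^1_S(S,X),\qquad \gamma_j=[W_j]\in\mathrm{Cor}^1_S(D_j,X).$$
Since $X\to S$ and $W_j\to D_j$ are flat, (1.2.1) and the description of $W_j$ in (1.1) give
$$\alpha\circ{}^t\xi=pr_1^*\xi,\qquad \gamma_j\circ{}^t\gamma_j=[Z_j^+],\qquad \gamma_j\circ\sigma_j\circ{}^t\gamma_j=[Z_j^-].$$
Together with the transpose of the first formula, this says
$$\pi_{f,-1}=\alpha\circ{}^t\xi,\qquad \pi_{f,0,j}=-\tfrac12\,\gamma_j\circ\tilde\pi_j\circ{}^t\gamma_j,\qquad \pi_{f,1}=\xi\circ{}^t\alpha .\tag{2.3.1}$$
Put $M=\bigoplus_{a=0}^{n+1}M_a$, and define morphisms by their components:
$$\Phi=\big(\alpha,\ (\gamma_j\circ\tilde\pi_j)_j,\ \xi\big):M\to h_S(X),\qquad
\Psi=\big({}^t\xi,\ (-\tfrac12\,\tilde\pi_j\circ{}^t\gamma_j)_j,\ {}^t\alpha\big):h_S(X)\to M .$$
By (2.3.1), Proposition (2.1) reads $\Phi\circ\Psi=\mathrm{id}$. Hence $e=\mathrm{id}-\Psi\circ\Phi$ is an idempotent endomorphism of $M$. We show that $e=0$.

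By Lemma (2.2), $e$ is a triangular matrix whose diagonal entries $e_a$ are rational numbers. It suffices to show that these vanish, for then the idempotent $e$ is nilpotent.

Fix $j$, and take a closed point $s$ of $D_j$ over $C_j^o$. It is smooth over $k$ and finite over $S$, so it has a motive $h_S(s)$. Consider the additive functor
$$F(N)=\bigoplus_{i\in\mathbf Z}\mathrm{Hom}\big(h_S(s)(i),N\big).$$
By definition $F(h_S(V)(m))=\mathrm{CH}_*(s\times_SV)_{\mathbf Q}$. The fiber $s\times_SD_j$ consists of two points exchanged by $\sigma_j$, and $s\times_SD_{j'}$ is empty for $j'\ne j$. Therefore $F(M_0)$, $F(M_j)$ and $F(M_{n+1})$ have dimension 1, and $\dim F(M)=3$.

On the other hand, $s\times_SX$ is a union of two lines defined over $k(s)$. The classes of these two lines and of a point are linearly independent, so $\dim F(h_S(X))\ge3$. The surjection $F(\Phi)$ is therefore bijective, with inverse $F(\Psi)$. Thus $F(e)=0$, and $e_0=e_j=e_{n+1}=0$.

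This applies to every $j$. If $C$ is empty, take any closed point $s$ of $S$; the same count holds with 2 in place of 3. We conclude that $e=0$, that is,
$$\Phi:\ h_S(S)\oplus\bigoplus_j\mathrm{Prym}(D_j/C'_j)(-1)\oplus h_S(S)(-1)\ \xrightarrow{\ \sim\ }\ h_S(X),\qquad \Phi^{-1}=\Psi.\tag{2.3.2}$$

By (2.3.1), the cycles $\pi_{f,-1}$, $\pi_{f,0,j}$, $\pi_{f,1}$ correspond under $\Phi$ to the projections onto the summands. So they are orthogonal idempotents with sum $\Delta_X$, and their images are as stated. They are self-dual because the exchange of the two factors swaps $pr_1,pr_2$ and preserves $Z_j^\pm$.

It remains to read off their action on sheaves. Let $\iota_j:C_j^o\to S$ be the inclusion, and let $\mathcal L_j$ be the anti-invariant part of $(\rho_{j*}\mathbf Q_\ell)|_{C_j^o}$, a local system of rank one. Since $D_j$ is a smooth curve, finite over $S$, the anti-invariant part of the direct image of $\mathbf Q_{\ell,D_j}$ on $S$ is $\iota_{j*}\mathcal L_j$. Hence (2.3.2) induces
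$$\mathbf Rf_*\mathbf Q_\ell[3]\ \cong\ \big(\mathbf Q_{\ell,S}[2]\big)[1]\ \oplus\ \bigoplus_j\iota_{j*}\mathcal L_j(-1)[1]\ \oplus\ \big(\mathbf Q_{\ell,S}(-1)[2]\big)[-1],$$
and our idempotents act as the projections onto the summands. Now $\mathbf Q_{\ell,S}[2]$ and $\iota_{j*}\mathcal L_j[1]$ are intersection complexes with supports $S_{\bar k}$ and $(C_j)_{\bar k}$. So the three terms lie in perverse degrees $-1,0,1$, and the middle one is displayed according to its supports. These are the conditions of (1.3), in both the weak and the strong sense. ∎

**2.4. Proof of Theorem 1.** View (2.3.2) as an isomorphism of motives over $k$, and decompose its source as in (1.4). Collecting the summands whose cohomology lies in degree $i$, we obtain a Chow–Künneth decomposition of $X$ with the required $h^i(X)$. Its projectors are
$$\pi_{X,i}=\alpha\circ\pi_{S,i}\circ{}^t\xi\ +\ \xi\circ\pi_{S,i-2}\circ{}^t\alpha\ -\ \tfrac12\sum_j\gamma_j\circ\tilde\pi_{j,i-2}\circ{}^t\gamma_j .$$
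The relations ${}^t\pi_{S,i}=\pi_{S,4-i}$ and ${}^t\tilde\pi_{j,i}=\tilde\pi_{j,2-i}$ give ${}^t\pi_{X,i}=\pi_{X,6-i}$. If $H^1(S_{\bar k},\mathbf Q_\ell)=0$, then $h^1(S)=h^3(S)=0$ by (1.4), which gives the last assertion. ∎

**2.5. Proof of Corollary 1.** Correspondences respect algebraic equivalence, so (2.3.2) yields
$$\mathrm{CH}^2_{\rm alg}(X)_{\mathbf Q}\cong\mathrm{CH}^2_{\rm alg}(S)_{\mathbf Q}\oplus\mathrm{CH}^1_{\rm alg}(S)_{\mathbf Q}\oplus\bigoplus_j\tilde\pi_j\,\mathrm{CH}^1_{\rm alg}(D_j)_{\mathbf Q}.$$
We have $\mathrm{CH}^1_{\rm alg}(D_j)_{\mathbf Q}=\mathrm{Pic}^0_{D_j/k}(k)_{\mathbf Q}$, and the Prym variety of $D_j/C'_j$ is the image of $\mathrm{id}-\sigma_j$ on $\mathrm{Pic}^0_{D_j/k}$. Isogenies become bijective on $k$-points after tensoring with $\mathbf Q$, so the last sum is $\mathcal P_X(k)_{\mathbf Q}$. ∎

**2.6. Remarks.** (i) The proof of (2.3.2) divides only by 2, and the entries $e_a$ can be tested rationally. So this isomorphism holds with coefficients in $\mathbf Z[1/2]$.

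(ii) In [15] the hypothesis $H^1(S_{\bar k},\mathbf Q_\ell)=0$ of Theorem 1 is also expressed as $\mathrm{CH}^1_{\rm alg}(S_{\bar k})_{\mathbf Q}=0$. The two conditions are equivalent if $k$ is not algebraic over a finite field, since a nonzero abelian variety over $\bar k$ then has points of infinite order [9]. If $k$ is algebraic over a finite field, the second condition always holds, and the first is the one to use. This is shown by $X=S\times\mathbf P^1$ with $S$ an abelian surface.
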